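\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Oo}{\mathcal O}
\newcommand{\HH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Closed Reeb orbits on toric contact manifolds]{On the number of closed Reeb orbits of non-simply connected toric contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a new resonance relation for non-degenerate Reeb flows with finitely many closed orbits on good toric contact manifolds with torsion first Chern class. It involves the homotopy classes of the orbits instead of their mean indices. Under a condition on the fundamental group, it implies that every non-degenerate contact form has at least as many simple closed orbits as the toric diagram has facets. This bound is sharp and needs no assumption on indices or fillings. For example, it applies to the prequantization of $(B,k\omega)$ for every monotone integral toric manifold $(B,\omega)$ and every $k\geq4$, where it gives $\chi(B)$ orbits.
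\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n+1},\xi)$ be a good toric contact manifold and $r_M$ the number of edges of its moment cone, i.e. the number of facets of its toric diagram when it has one. A non-degenerate toric contact form has exactly $r_M$ simple closed Reeb orbits. The multiplicity conjecture predicts that no contact form on $(M,\xi)$ has fewer.

The basic constraint on a Reeb flow with finitely many closed orbits is the resonance relation of Ginzburg and Kerman~\cite{GK}. It equates a signed sum of reciprocal mean indices with the mean Euler characteristic, which Abreu and Macarini~\cite{AM1} identified, for Gorenstein toric contact manifolds, with half the normalized volume of the toric diagram. Mean indices can be small, so this relation does not bound the number of orbits.

For an arbitrary non-degenerate form in dimension at least five, the general lower bound in the literature is two, when $M$ has a suitable filling~\cite{AGKM}. The sharp bound is known under hypotheses on indices: see~\cite{GGM,Liu} for prequantizations and~\cite{CGG,FZ} for spheres. The most general result is that of Abreu and Macarini~\cite{AM2}, which covers a broad class of toric contact manifolds. It assumes that all mean indices are non-zero and that no good orbit has index $\pm p$, for some $p$ of a prescribed parity. They expect the second hypothesis to be removable and note that their proof uses it in an essential way. We remove both hypotheses for a large class of non-simply connected toric contact manifolds.

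\begin{defn}
A good toric contact manifold is \emph{$\Q$-Gorenstein} if its first Chern class is torsion~\cite{AMM}. Its fundamental group $\Gamma$ is cyclic of some finite order $k$, and we write it additively. The simple closed toric orbit over an edge $F$ of the moment cone has a class $c_F$ that generates $\Gamma$ (see Section~\ref{s:toric}). For a prime $p$ dividing $k$, a class $h\in\Gamma$ is \emph{$p$-admissible} if $h\notin p\Gamma$.
\end{defn}

For a non-degenerate closed orbit $\gamma$ with linearized return map $P$, put $\eps(\gamma)=\operatorname{sign}\det(1-P)$. An iterate $x^m$ of a simple orbit $x$ is \emph{good} if $\eps(x^m)=\eps(x)$. Either all iterates are good, or exactly the odd ones are. In the latter case $x$ is \emph{alternating}.

\begin{defn}
Let $x$ be a simple closed orbit and $0\neq h\in\Gamma$. The integers $m\geq1$ such that $x^m$ is good and has class $h$, if there are any, form a progression $m_0,m_0+e,m_0+2e,\dots$ with $0<m_0<e$. We set
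\[
\beta(x,h):=\eps(x)\Big(1-\frac{2m_0}{e}\Big)\,,
\]
and $\beta(x,h):=0$ if there are none.
\end{defn}

\subsection{Main results}

\begin{thm}\label{thm:res}
Let $(M,\xi)$ be a $\Q$-Gorenstein toric contact manifold and let $h\in\Gamma$ be $p$-admissible for some prime $p\mid k$. If a non-degenerate contact form on $(M,\xi)$ has finitely many simple closed orbits $x_1,\dots,x_N$, then
\[
\sum_{i=1}^N\beta(x_i,h)=\sum_F\Big(1-\frac{2m_F}{k}\Big)\,,
\]
where $F$ runs over the edges of the moment cone and $0<m_F<k$ is defined by $m_Fc_F=h$.
\end{thm}

Each term of this relation has absolute value less than one. This is why it can count orbits.

\begin{thm}\label{thm:mult}
Let $(M,\xi)$ be a $\Q$-Gorenstein toric contact manifold satisfying one of the following conditions.
\begin{itemize}
\item[(a)] $k\geq4$ and all the classes $c_F$ are equal.
\item[(b)] For some prime $p\mid k$, with $q$ the largest power of $p$ dividing $k$, we have
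\[
c_F+c_{F'}\not\equiv0\quad\text{and}\quad 2c_F+c_{F'}\not\equiv0\pmod q
\]
for all edges $F,F'$, distinct or not.
\end{itemize}
Then every non-degenerate contact form on $(M,\xi)$ has at least $r_M$ simple closed Reeb orbits. If it has finitely many, at least $r_M$ of them are non-contractible.
\end{thm}

\subsection{Applications}

\begin{cor}\label{cor:preq}
Let $(B,\omega)$ be a closed monotone toric symplectic manifold with integral symplectic class, and let $k\geq4$. Every non-degenerate contact form on the prequantization of $(B,k\omega)$ has at least $\chi(B)=\dim H_*(B;\Q)$ simple closed Reeb orbits.
\end{cor}

\begin{proof}
Monotonicity makes $c_1(\xi)$ torsion. The order of the fundamental group is the divisibility of the Euler class, a multiple of $k$. The closed toric orbits are the fibres over the $\chi(B)$ fixed points, so (a) holds.
\end{proof}

The next corollary, proved in Section~\ref{s:dim5}, shows that the bound is unbounded already among Gorenstein manifolds of dimension five.

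\begin{cor}\label{cor:dim5}
Let $k\geq4$ and let $d$ be a positive multiple of $k$. There are infinitely many pairwise non-contactomorphic Gorenstein toric contact $5$-manifolds, with fundamental group $\Z_k$ and universal cover $\#_{d-3}S^2\times S^3$, on which the minimal number of simple closed orbits of a non-degenerate Reeb flow is exactly $d$.
\end{cor}

\begin{rem}
These results do not settle the multiplicity conjecture for all toric contact manifolds. They say nothing about simply connected manifolds or degenerate forms. They also give no upper bound for the number of orbits when it is finite.
\end{rem}

\begin{rem}
The mechanism of the proof is that $q$ different homotopy classes have the same $q$-th multiple. Smith theory then adds up the cancellations occurring in these classes, and finiteness leaves no room for the sum to grow. This is modelled on Shelukhin's proof of the Hofer--Zehnder conjecture~\cite{Sh}. Smith theory was applied to Reeb flows with finitely many orbits by \c{C}ineli, Ginzburg and G\"urel~\cite{CGG}, and was combined with generating functions by Allais~\cite{Al}. The action functional with Lagrange multipliers is Givental's~\cite{Gi}; Bai and Xu~\cite{BX} use a gauge theoretic version for Hamiltonian diffeomorphisms. Toric contact invariants graded by homotopy classes were studied in~\cite{AMM0}. We use only finite dimensional Morse theory.
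\end{rem}

\section{$\Q$-Gorenstein toric contact manifolds}\label{s:toric}

We recall what we need from~\cite{Le1,Le2,AM1,AMM}.

\subsection{Toric symplectic cones}

Let $\nu_1,\dots,\nu_d\in\Z^{n+1}$ be the primitive inward normals of the moment cone. Put
\[
\Theta=\Big\{\theta\in\R^d\ \Big|\ \sum\theta_i\nu_i\in\Z^{n+1}\Big\}\,,\qquad
\kk=\Big\{\eta\in\R^d\ \Big|\ \sum\eta_i\nu_i=0\Big\}\,,\qquad \Lambda=\kk\cap\Z^d\,.
\]
The group $K=\{e^{2\pi i\theta}\mid\theta\in\Theta\}\subset\T^d$ has Lie algebra $\kk$. It acts on $\C^d$ with moment map $J(z)(\eta)=\pi\sum\eta_i|z_i|^2$, freely on $J^{-1}(0)\setminus\{0\}$, and the quotient of this set is the symplectization of $M$. We write $|\theta|=\sum\theta_i$, a signed sum. The first Chern class is torsion when some linear form equals $1$ on every $\nu_i$, and then
\begin{equation}\label{eq:cy}
|\eta|=0\quad\text{for all }\eta\in\kk\,.
\end{equation}

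A contact form $\alpha$ corresponds to a positive $K$-invariant function on $J^{-1}(0)\setminus\{0\}$, homogeneous of degree two. Extend it to a function $H$ on $\C^d\setminus\{0\}$ with the same properties. The flow $\phi^t$ of $X_H=i\nabla H$ commutes with $K$ and induces the Reeb flow of $\alpha$.

\subsection{Fundamental group}

We have $\Gamma=\Z^{n+1}/\langle\nu_1,\dots,\nu_d\rangle=\pi_0(K)$. Denote by $h(\theta)\in\Gamma$ the class of $\sum\theta_i\nu_i$. A closed Reeb orbit of period $T$ lifts to a trajectory with $\phi^T(z)=e^{2\pi i\theta}z$, and its class is $h(\theta)$.

The closed toric orbit over an edge $F$ is generated by any lattice vector that takes the value $1$ on the primitive generator of $F$. Such a vector and the $n$ normals that vanish on $F$ form a basis of $\Z^{n+1}$, so its class $c_F$ generates $\Gamma$. For a non-degenerate toric form these orbits are elliptic, and all their iterates have $\eps=1$. The right hand side of Theorem~\ref{thm:res} is therefore $\sum\beta(x,h)$ for such a form.

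\subsection{Index of closed orbits}\label{ss:index}

Let $x$ be a simple orbit of period $T$, all of whose iterates are non-degenerate, and let $\phi^T(z)=e^{2\pi i\theta}z$ lift it. Consider the symplectic path $\Psi_t=e^{-2\pi it\theta}d\phi^{tT}(z)$, $t\in[0,1]$.

The map $\Psi_1$ fixes the isotropic subspace $I=\R X_H(z)\oplus\kk\cdot z$ and induces the return map $P$ on $I^\omega/I$. Its generalized $1$-eigenspace thus has $I$ as a Lagrangian subspace. There $\Psi_1$ is a shear that also fixes $z$, so it is given by a quadratic form in $dJ$. Replacing $H$ near the orbit by $H+Q(J)/H$, where $Q$ is a quadratic form on $\kk^*$, leaves the flow on $J^{-1}(0)$ unchanged and adds a non-zero multiple of $Q$ to this shear. For a suitable $Q$ we get $\Psi_1=\mathrm{id}\oplus P$. With this choice, define
\[
\mu(x^m)=\mu_{\rm RS}(\Psi^m)+2m|\theta|\,,
\]
where $\mu_{\rm RS}$ is the Robbin--Salamon index~\cite{RS}. This is independent of $\theta$ modulo $\Z^d$. It is the rational Conley--Zehnder index of $x^m$, although we will not need this fact.

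Put $B(u)=1-2\{u\}$ for $u\notin\Z$. The iteration formula for the index (see~\cite[Chapter 8]{Lo}) gives a real number $\Delta(x)$ and at most $n$ irrational numbers $\vartheta_l$ such that
\begin{equation}\label{eq:iter}
\mu(x^m)=m\Delta(x)+\sum_l B(m\vartheta_l)\,.
\end{equation}
If $\theta\in\Theta$ and $\gamma$ has class $h(\theta)$, we call $\deg_\theta\gamma:=\mu(\gamma)-2|\theta|$ its \emph{degree}. By~\eqref{eq:cy} it is an integer, and $(-1)^{\deg_\theta\gamma}=(-1)^n\eps(\gamma)$.

\section{Barcodes}\label{s:bars}

From now on $\alpha$ is non-degenerate with finitely many simple closed orbits. Fix a prime $p\mid k$ and let $q$ be the largest power of $p$ dividing $k$.

We use two coefficient systems. The first is $\F_p$. The second is the discrete valuation ring $\Oo=\Z_{(p)}[\zeta]$, with $\zeta$ a primitive $q$-th root of unity, on which a generator of $\Gamma$ acts as multiplication by $\zeta$. We use $\Oo$ only for $p$-admissible classes. The word \emph{length}, applied to a module, means dimension in the case of $\F_p$.

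Given $\theta\in\Theta$, each closed orbit $\gamma$ of class $h(\theta)$ gives \emph{generators}, at the time equal to its period, as follows.
\begin{itemize}
\item Over $\F_p$: one of degree $\deg_\theta\gamma$ and one of degree $\deg_\theta\gamma+1$ if $\gamma$ is good or $p=2$, and none otherwise.
\item Over $\Oo$: one of degree $\deg_\theta\gamma$ if $\gamma$ is good, and none otherwise.
\end{itemize}

A \emph{barcode} is a family of intervals $(s,t]$, $0<s<t\leq\infty$, called bars, each with a degree and a non-negative \emph{real} multiplicity. Bars are always counted with multiplicity.

\begin{prop}\label{prop:bars}
For each $\theta\in\Theta$ and each of the two coefficient systems there is a barcode with the properties below. Up to a shift of degrees it depends only on $h=h(\theta)$. We write $W_h(a,b)$ for the number of bars with exactly one endpoint in $(a,b)$, where $a,b$ are not periods, and $P^\theta_j(t,t')$ for the number of bars of degree $j$ containing $[t,t']$.
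\begin{itemize}
\item[(B1)] The number of generators of degree $j$ at time $s$ equals the number of bars of degree $j$ starting at $s$ plus the number of bars of degree $j-1$ ending at $s$.
\item[(B2)] For admissible $h$ we have $W_h^{\F_p}(a,b)\leq2W_h^{\Oo}(a,b)$.
\item[(B3)] Over $\F_p$ we have $W_h(qa,qb)\geq\sum_{qg=h}W_g(a,b)$.
\item[(B4)] For $\theta,\theta'\in\Theta$, with classes $h,h'$, there is a constant $C$ such that:
\begin{itemize}
\item[(i)] $|W_h(a,b)-W_{h'}(a,b)|\leq C$ for all $a<b$;
\item[(ii)] $P^\theta_j(t-C,t'+C)\leq P_j^{\theta'}(t,t')$ whenever $3C<t\leq t'$ and $|j|$ is large;
\item[(iii)] if $s>C$ and $\theta'$ has no generator of degree $j$ at a time in $[s-C,s+C]$, then every bar of $\theta$ of degree $j$ starting at $s$ has length at most $C$.
\end{itemize}
\item[(B5)] Let $h\neq0$. If two contact forms as above have finitely many generators in each degree, they have the same number of infinite bars in each degree.
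\end{itemize}
\end{prop}

The rest of this section proves the proposition.

\subsection{The action functional}

A \emph{datum} is a pair $(G,\theta)$. Here $\theta\in\R^d$, and $G_t$, $t\in[0,1]$, is a piecewise constant family of $K$-invariant functions on $\C^d$, homogeneous of degree two and smooth away from $0$. For a loop $x=\sum_{l\in\Z}x_le^{2\pi ilt}$ in $\C^d$ and $\eta\in\kk$, put $X(t)=e^{2\pi it\theta}x(t)$ and
\[
A(x,\eta)=\int_0^1G_t(X(t))\,dt+\pi\sum_{i,l}(\eta_i-\theta_i-l)|x_{i,l}|^2\,.
\]
The pair $(x,\eta)$ is critical exactly when $y(t)=e^{-2\pi it\eta}X(t)$ is a trajectory of $G$ in $J^{-1}(0)$ with $y(1)=e^{2\pi i(\theta-\eta)}y(0)$. We only consider critical points with $x\neq0$. By homogeneity $A$ vanishes at them. The datum is \emph{regular} if there are none.

The functional is invariant under $K$, and under $\Lambda$ acting by $(x,\eta)\mapsto(e^{2\pi it\lambda}x,\eta+\lambda)$. The quotient $\kk/\Lambda$ is compact. If $\eta$, $\|x\|_{L^2}$ and the $L^2$-gradient of $A$ are bounded, then $x$ is bounded in $H^1$, which embeds compactly in $L^2$. We obtain the following estimate.
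\begin{itemize}
\item[$(*)$] For a compact family of data and $1\leq\|x\|_{L^2}\leq2$, the norm of $\nabla A$ is bounded away from zero on any closed $\Lambda$-invariant set of values of $\eta$ that contains no critical point of the family.
\end{itemize}

Let $Q_\rho\subset\kk$ be the open set $\max|\eta_i|<\rho$. Choose intervals of integers $S_i\supset[-\rho-C,\rho+C]$ and let $E$ be the span of the modes $(i,l)$ with $l\in S_i$. If $C$ is large in terms of $\theta$ and the Lipschitz constant of $\nabla G$, then for $\eta\in Q_\rho$ the functional $A$ is strongly convex in the modes below $S$ and strongly concave in those above. Evaluating $A$ at the unique saddle point in these modes gives a function $f$ on $E\times Q_\rho$. This is the Amann--Zehnder reduction~\cite{AZ,CZ}.

The function $f$ is $K$-invariant, homogeneous of degree two in $x$, and increasing in $G$. Its gradient is locally Lipschitz and equals that of $A$ at the saddle point. So $f$ has the same critical points as $A$ and satisfies $(*)$, uniformly in $\rho$ and $S$. When $G$ is independent of $t$, $f$ is smooth near its critical points. Put $Y_G(\rho)=\{f>0\}\subset E\times Q_\rho$. For $G\leq G'$, with the same $\theta$, consider the Borel homology
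\[
\HH(G,G';\rho)=H^K_*\big(Y_{G'}(\rho),Y_G(\rho)\big)\,.
\]
Increasing $G$, $G'$ or $\rho$ induces maps between these groups.

\begin{lem}\label{lem:stab}
Up to a shift of degrees, the groups $\HH$ and the maps between them are independent of $S$.
\end{lem}

\begin{proof}
Add one mode $w\in\C$ at an end of some $S_i$. The new function $\tilde f$ is either strictly concave in $w$ with maximum $f$, or strictly convex with minimum $f$ at some $w_*$. In the first case the projection $\{\tilde f>0\}\to\{f>0\}$ has convex fibres and is an equivariant homotopy equivalence. In the second case, for large $c$, the set $\{f>0\}\cup\{|w|>c\|x\|\}$ is contained both in $\{\tilde f>0\}$ and in $\{f>0\}\cup\{w\neq0\}$. Pushing $w$ away from $w_*$, respectively $0$, shows that both inclusions are equivariant homotopy equivalences. Now apply the Thom isomorphism. All these maps commute with inclusions.
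\end{proof}

A morphism between systems of groups indexed by $\rho$ is a \emph{controlled isomorphism} if, for some constant $C$, its kernel and cokernel are killed by the maps $\rho\to\rho+C$.

\begin{lem}\label{lem:htpy}
Let $(G^s,\theta^s)$ and $(G'^s,\theta^s)$, $s\in[0,1]$, be smooth families of regular data with $G^s\leq G'^s$. The systems $\HH$ for $s=0$ and $s=1$ map to a third system by controlled isomorphisms. These commute with the maps induced by inequalities that hold for all $s$.
\end{lem}

\begin{proof}
The third system is the homology of the pair of sets $\bigcup_s\{s\}\times Y^s(\rho)$. On the unit sphere of $E$, $\partial_sf$ is bounded and $\nabla f$ is bounded away from zero by $(*)$. The vector field $\partial_s-\partial_sf\,\nabla f/\|\nabla f\|^2$, cut off near $f=0$, therefore deforms each of these sets into either end, moving $\eta$ by a bounded amount. The five lemma gives the claim for pairs.
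\end{proof}

\subsection{Critical circles}

\begin{lem}\label{lem:circles}
Let $\theta\in\Theta$ and $T>0$. Modulo scaling and the free action of $K$, the critical points of $(TH,\theta)$ form one circle for each closed orbit $\gamma$ of period $T$ and class $h(\theta)$, and each $\eta$ in a coset of $\Lambda$ depending on $\gamma$. These circles are Morse--Bott non-degenerate. The positive space of the Hessian of $f$ has dimension $\deg_\theta\gamma$ plus a constant depending only on $S$. It is orientable along the circle if and only if $\gamma$ is good.
\end{lem}

\begin{proof}
The first statement follows from the critical point equation. A vector in the kernel of the Hessian is a linearized trajectory along which $dJ$ is constant with mean zero, so it descends to a periodic linearized trajectory in the symplectization. Since $\gamma$ is non-degenerate, the kernel is spanned by scaling, time shift and $\kk$. This holds for every extension $H$, so we may compute the signature with the extension of Section~\ref{ss:index}.

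Take $S_i=[-L,L]$. Half the signature of the Hessian in $x$ alone is the Robbin--Salamon index of $e^{2\pi it(\eta-\theta)}d\phi^{tT}$ (see~\cite{CZ} and~\cite[Chapter 6]{Lo}). By~\eqref{eq:cy} this index is $\deg_\theta\gamma$. The kernel of the Hessian in $x$ is the fixed space of $\mathrm{id}\oplus P$, which $dJ$ maps onto $\kk^*$. The variable $\eta$ thus only adds a hyperbolic form, and the signature is unchanged. Other choices of $S$ change the positive index by an even constant.

Finally, suppose $\gamma$ is the $m$-th iterate of a simple orbit. The time shift of $X$ by $1/m$, followed by an element of $K$, fixes the critical point and generates an action of $\Z_m$. The monodromy of the orientation is its determinant on the positive space. This is $(-1)^c$, where $c$ is the codimension of the fixed subspace, and the fixed subspace is the positive space of the simple orbit. Hence the monodromy is trivial exactly when $\gamma$ and the simple orbit have the same sign $\eps$.
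\end{proof}

The homology of such a circle, twisted by this orientation system and shifted by $\deg_\theta\gamma$, has one composition factor $\F_p$ for each generator that $\gamma$ gives. This is clear over $\F_p$. Over $\Oo$ the class of $\gamma$ is admissible, so the underlying simple orbit acts by a primitive $q$-th root of unity $\zeta'$, and $p\nmid m$. For good $\gamma$ the homology is $\Oo/(\zeta'-1)=\F_p$, in a single degree. If $\gamma$ is not good, then $m$ is even and $p$ is odd, and $\Oo/(\zeta'+1)=0$. We shift all degrees so as to remove the constant in Lemma~\ref{lem:circles}.

\subsection{Normalized ranks}

Each closed orbit gives infinitely many circles when $\kk\neq0$, so we count homology per unit volume. Fix $\theta\in\Theta$ and numbers $0<a<b$ that are not periods. When $h(\theta)\neq0$ the datum $(0,\theta)$ is regular and we also allow $a=0$.

Restrict to the unit sphere of $E$ and write $Y_T$ for $Y_{TH}$. Since $\partial_Tf>0$, there is a function $\tau(x,\eta)$ such that $Y_T=\{\tau<T\}$ for $a\leq T\leq b$. Its critical sets are those of Lemma~\ref{lem:circles}, and their negative spaces are the positive spaces of $f$.

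Between the levels $b$ and $a$, the downward gradient flow of $\tau$ moves $\eta$ by at most a constant $C$, independent of $\rho$ and $S$. Indeed, the critical values of $\eta$ form a discrete periodic set. Surround them by small balls with disjoint closures. Outside these balls $\|\nabla\tau\|\geq c>0$ by $(*)$, so the part of the path $\eta(t)$ outside the balls has length at most $(b-a)/c$. This bounds the number of balls it visits, and hence its diameter.

A \emph{block} of radius $R$ is a $K$-invariant open set $Z$, lying between $Y_b(R-o(R))$ and $Y_b(R+o(R))$ as $R\to\infty$, with the following property. Put $Z_T=Z\cap Y_T$. Then the homology of $Z_T$ changes only at critical levels, and the relative homology across a critical level is the direct sum of the local homologies of the critical circles contained in $Z$.

Blocks exist between $Y_b(R)$ and $Y_b(R+C')$, for a constant $C'$. Let $T_1>\dots>T_\kappa$ be the critical levels in $(a,b)$ and put $\rho_0=R$. Choose $\rho_l\in(\rho_{l-1}+C+1,\rho_{l-1}+C+2)$ such that $\partial Q_{\rho_l}$ contains no critical $\eta$. For small $\delta>0$, let $Z$ be the set swept out by
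\[
Y_b(\rho_0)\ \cup\ \bigcup_{l=1}^\kappa Y_{T_l+\delta}(\rho_l)\ \cup\ Y_a(\rho_{\kappa+1})
\]
under the downward flow, stopped at level $a$. A critical circle at level $T_l$ lies in $Z$ if its $\eta$ is in $Q_{\rho_l}$, and otherwise it is not in the closure of $Z$. So $Z$ is an open flow invariant set with no critical points on its frontier between the levels $a$ and $b$. Morse--Bott theory shows that it is a block.

Let $N(R)$ be the number of points of $\Lambda$ in $Q_R$. In a block, each closed orbit has $N(R)+o(N(R))$ circles. Any two blocks lie in a third one. An inclusion of blocks adds $o(N(R))$ circles, so by the five lemma it changes all relative homology groups by kernels and cokernels of length $o(N(R))$.

Fix a Banach limit $\operatorname{LIM}$, i.e. a positive shift invariant linear extension of the limit to bounded sequences. For intervals $(a,b)$ and $(a',b')$ with $a\leq a'$ and $b\leq b'$, take blocks for $(a,b')$ of radii $R=q^i$ and define
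\[
\rk_j^\theta\big[(a,b)\to(a',b')\big]=\operatorname*{LIM}_{i}\frac{1}{N(R)}\operatorname{length}\operatorname{im}\big(H_j^K(Z_b,Z_a)\to H^K_j(Z_{b'},Z_{a'})\big)\,.
\]
This is independent of the blocks. It can equally be computed from the maps
\begin{equation}\label{eq:boxes}
\HH_j(aH,bH;\rho)\to\HH_j(a'H,b'H;\rho')\,,\qquad \rho,\rho'=R+o(R)\,,\quad\rho'-\rho\to\infty\,,
\end{equation}
because there are blocks $Z^1\subset Y(\rho)\subset Z^2\subset Y(\rho')\subset Z^3$.

\subsection{Proof of Proposition~\ref{prop:bars}}

Choose $a_0>0$ smaller than all periods. For each block, the persistence module $T\mapsto H_*^K(Z_T,Z_{a_0})$ has a barcode. Its multiplicities are obtained from the lengths of the images of its maps by inclusion--exclusion, and are themselves lengths of subquotients, so they are non-negative. We divide them by $N(R)$ and take $\operatorname{LIM}$. As $b$ grows these numbers are consistent, and they define our barcode. The long exact sequences of triples give (B1), as well as
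\[
P_j^\theta(t,t')=\rk_j^\theta[(a_0,t)\to(a_0,t')]\,,\qquad W_h(a,b)=\sum_j\rk_j^\theta[(a,b)\to(a,b)]\,.
\]
Adding an element of $\Z^d$ to $\theta$ relabels the modes, and adding an element of $\kk$ translates $\eta$. By Lemma~\ref{lem:stab} the barcode depends only on $h(\theta)$, up to a shift of degrees.

\smallskip
\emph{Property} (B2) follows from the coefficient sequence $0\to\Oo\xrightarrow{1-\zeta}\Oo\to\F_p\to0$.

\smallskip
\emph{Property} (B3). Take the block $Z$ constructed above for the interval $(qa,qb)$ and the radius $qR$. Extend $X$ by $X(t+1)=e^{2\pi i\theta}X(t)$. The time shift by $1/q$ preserves $f$ and $Z$, and generates an action of $\Z_q$ on $Z/K$. Its fixed set is the image of the union of the sets
\[
Z^u=\{(x,\eta)\in Z\mid X(t+1/q)=uX(t)\}\,,\qquad u\in K\,,\quad u^q=e^{2\pi i\theta}\,.
\]
Substituting $X(t)=X'(qt)$ and $\eta=q\eta'$ identifies the functional of $(qTH,\theta)$ on this subspace with $q$ times the functional of $(TH,\theta')$, where $u=e^{2\pi i\theta'}$. The reduction and the gradient flow respect these subspaces, so $Z^u$ is a block for $(a,b)$ of radius $R$.

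The group $K$ acts freely at critical points, so each fixed critical circle belongs to exactly one $Z^u$. Comparing level by level, the relative homology of $Z/K$ is the Borel homology of $Z$, and that of its fixed set is $\bigoplus_uH^K_*(Z^u_b,Z^u_a)$. The Smith inequality for a $p$-group acting on a finite dimensional pair~\cite[Chapter III]{Br} now gives
\[
\dim H_*^K(Z_{qb},Z_{qa};\F_p)\geq\sum_u\dim H_*^K(Z^u_b,Z^u_a;\F_p)\,.
\]
Each class $g$ with $qg=h$ contains exactly $q^{\dim\kk}$ of the elements $u$, and $N(qR)/N(R)\to q^{\dim\kk}$. Divide by $N(qR)$ and use the shift invariance of $\operatorname{LIM}$.

\smallskip
\emph{Property} (B4). Put $v=\theta-\theta'$ and $U(z)=\pi\sum v_i|z_i|^2$. Choose $C_0$ with $-C_0H\leq U\leq C_0H$. Write $\langle G_1,G_2\rangle$ for the Hamiltonian equal to $2G_1$ on $[0,1/2]$ and to $2G_2$ on $[1/2,1]$. Then
\[
\langle TH,-C_0H\rangle\leq\langle TH,U\rangle\leq\langle TH,C_0H\rangle\,.
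\]
Linear interpolation joins the outer Hamiltonians to $(T\mp C_0)H$, keeping the time-one map fixed and preserving inequalities. Along the path of data $(\langle TH,(1-s)U\rangle,\theta-sv)$, the equation for $(y(0),\eta)$ at a critical point does not depend on $s$. This path ends at $(\langle TH,0\rangle,\theta')$, which interpolates to $(TH,\theta')$.

By Lemma~\ref{lem:htpy}, the map for $\theta$ on the left below factors, up to controlled isomorphisms, through the map for $\theta'$ on the right. Using~\eqref{eq:boxes} we get
\begin{equation}\label{eq:inter}
\rk_j^\theta\big[(a-C_0,b-C_0)\to(a'+C_0,b'+C_0)\big]\leq\rk_j^{\theta'}\big[(a,b)\to(a',b')\big]
\end{equation}
for $a>C_0$, whenever none of the endpoints is a period.

The number of generators in an interval of length $2C_0$ is bounded. So~\eqref{eq:inter} with $(a',b')=(a,b)$, together with the same inequality with $\theta$ and $\theta'$ exchanged, gives (i). For large $|j|$, moving the lower endpoint within a bounded range does not affect homology in degree $j$, which gives (ii). For (iii), take $(a,b)=(a',b')=(s-C_0-\delta,s+C_0+\delta)$ with $\delta$ small. The right hand side vanishes, while a bar containing $(s,s+2C_0+\delta]$ and starting at $s$ would contribute to the left hand side.

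\smallskip
\emph{Property} (B5). For all large $T\leq T'$, the number of infinite bars of degree $j$ is $\rk_j^\theta[(0,T)\to(0,T')]$. If $H'$ defines the second form, choose large numbers with $TH\leq T_1H'\leq T'H$. The map~\eqref{eq:boxes} for $H$ factors through the one for $H'$, which gives one inequality. The other follows by symmetry. \qed

\section{Proof of Theorem~\ref{thm:res}}

Fix a representative $\theta\in\Theta$ of each class in $\Gamma$. The proof has four steps:
\begin{itemize}
\item[1)] Separate the bars into short and long ones.
\item[2)] Show that short bars have density zero in admissible classes.
\item[3)] Show that the number of long bars does not depend on the class.
\item[4)] Compare smoothed Euler characteristics in the classes $h$ and $-h$.
\end{itemize}

\subsection{Short and long bars}

The \emph{slope} of a simple orbit $x$, and of the generators given by its iterates, is $\Delta(x)$ divided by the period of $x$. By~\eqref{eq:iter} there is a constant $C_1$ such that a generator of degree $j$ and slope $\sigma$ at time $t$ satisfies
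\begin{equation}\label{eq:slope}
|j-\sigma t|\leq C_1\,.
\end{equation}
The generators at the two ends of a finite bar $(s,t]$ have consecutive degrees. If their slopes differ, then $t-s\geq cs-C$ for constants $c>0$ and $C$. If they have the same non-zero slope, then $t-s$ is bounded.

A bar with an endpoint of slope zero has bounded degree $j$. Apply (B4)(iii) with $\theta'=\theta+\nu$, where $\nu\in\Z^d$ and $|\nu|$ is large. The generators of $\theta'$ of degree $j$ are those of $\theta$ of degree $j+2|\nu|$. They have non-zero slope, so there are finitely many. Hence the bars of degree $j$ that start late enough have bounded length.

We can therefore fix a large constant $L$, call a bar \emph{short} if its length is at most $L$ and \emph{long} otherwise, and have the following properties.
\begin{itemize}
\item[(S1)] For each $\ell$, only finitely many long bars have length at most $\ell$.
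\item[(S2)] Up to a finite total multiplicity, the generators of slope zero are endpoints of short bars.
\item[(S3)] For large $|j|$, the endpoints of the bars of degree $j$ cluster around the points $j/\sigma>0$, where $\sigma$ runs over the non-zero slopes. The clusters have bounded size, their mutual distances tend to infinity with $|j|$, and a bar is short exactly when both its endpoints are in the same cluster.
\end{itemize}

\subsection{Short bars have density zero}

\begin{lem}\label{lem:short}
There is a sequence $T_i\to\infty$ such that, in each $p$-admissible class, the number of short bars over $\Oo$ starting before $T_i$ is $o(T_i)$. In particular, no good orbit in such a class has slope zero.
\end{lem}

\begin{proof}
We first work over $\F_p$. Let $S_h(T)$ be the sum of the lengths of the short bars of class $h$ starting before $T$. Let $\lambda_h(T)$ be the number of endpoints of long bars before $T$. Both are $O(T)$. For fixed $\ell\geq L$, property (S1) gives
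\begin{equation}\label{eq:avg}
\int_0^TW_h(t,t+\ell)\,dt=\ell\lambda_h(T)+2S_h(T)+O(1)\,.
\end{equation}
By (B4)(i) it follows that $|\lambda_h(T)-\lambda_0(T)|\leq CT/\ell+O(1)$, with $C$ independent of $\ell$. As $\ell$ is arbitrary, $\lambda_h(T)=\lambda_0(T)+o(T)$.

Let $\Gamma'=q\Gamma$, which has order $k/q$. Apply (B3) to the interval $(t,t+L)$, sum over $h\in\Gamma'$ and integrate over $t\in[0,T]$. By~\eqref{eq:avg},
\[
\sum_{h\in\Gamma'}\Big(L\lambda_h(qT)+\frac2qS_h(qT)\Big)\geq\sum_{g\in\Gamma}\big(L\lambda_g(T)+2S_g(T)\big)-O(1)\,.
\]
In terms of the bounded function
\[
\Phi(T)=\frac1T\Big(kL\lambda_0(T)+2\sum_{h\in\Gamma'}S_h(T)\Big)\,,
\]
this says that
\[
\Phi(qT)\geq\Phi(T)+\frac2T\sum_{g\notin\Gamma'}S_g(T)-o(1)\,.
\]
Since $\Phi$ is bounded, there is a sequence $T_i\to\infty$ of powers of $q$ with $S_g(T_i)=o(T_i)$ for all $g\notin\Gamma'$. This includes the admissible classes.

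The periods form finitely many arithmetic progressions. By Weyl's equidistribution theorem, for small $\delta>0$ there are at most $C\delta T+o(T)$ pairs of distinct periods below $T$ at distance less than $\delta$. So the number of short bars starting before $T_i$ is at most $S_g(T_i)/\delta+C\delta T_i+o(T_i)$. As $\delta$ is arbitrary, it is $o(T_i)$.

We now pass to $\Oo$. By (B1), $W_h(a,b)$ is the number of generators in $(a,b)$ minus twice the number of bars with both endpoints there. In an admissible class there are twice as many generators over $\F_p$ as over $\Oo$. So (B2) shows that each interval contains at least twice as many bars over $\F_p$ as over $\Oo$. Cover $(0,\infty)$ with bounded overlap by intervals of length $3L$, so that each short bar lies in one of them. Together with (S1), this gives the estimate over $\Oo$.

The last statement follows from (S2), since the good iterates of an orbit in a given class have positive density in time.
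\end{proof}

\subsection{Long bars}

From now on we work over $\Oo$ in admissible classes. By Lemma~\ref{lem:short} and~\eqref{eq:slope}, the number of generators of each degree is finite and uniformly bounded.

\begin{lem}\label{lem:long}
For large $|j|$, the number of finite long bars of degree $j$ is the same in all $p$-admissible classes.
\end{lem}

\begin{proof}
Let $t_0<t_1<\dots<t_\kappa$ separate the clusters in (S3), with $t_0$ before the first and $t_\kappa$ after the last. Choose them at a distance from $0$ and from all clusters that tends to infinity with $|j|$. The numbers $P_j^\theta(t_l,t_{l'})$ do not change when their arguments move by a bounded amount. By (B4)(ii), applied in both directions, they are independent of $\theta$. The number of finite long bars of degree $j$ is
\[
\sum_{l=1}^{\kappa}\big(P_j^\theta(t_l,t_l)-P_j^\theta(t_{l-1},t_l)\big)-P^\theta_j(t_\kappa,t_\kappa)\,.\qedhere
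\]
\end{proof}

\subsection{Smoothed Euler characteristics}

Let $\psi$ be a smooth even function on $\R$ with compact support, equal to $1$ near $0$. For $t>0$ put
\[
\chi_t(\alpha,h)=\sum_\gamma\eps(\gamma)\,\psi\big(\mu(\gamma)/t\big)\,,
\]
where $\gamma$ runs over the good closed orbits of class $h$. We compute this in two ways.

Let $m=m_0+le$, $l\geq0$, be the good iterates of a simple orbit $x$ in the class $h$. We know that $\Delta(x)\neq0$. The Euler--Maclaurin formula gives
\[
\sum_{l\geq0}\psi\Big(\frac{m\Delta(x)}t\Big)=\frac{t}{e|\Delta(x)|}\int_0^\infty\psi+\frac12-\frac{m_0}e+o(1)\qquad(t\to\infty)\,.
\]
By~\eqref{eq:iter} and equidistribution, $\mu(x^m)-m\Delta(x)$ is bounded and has mean zero along the progression. Replacing $m\Delta(x)$ by $\mu(x^m)$ therefore changes the sum by $o(1)$. Passing from $h$ to $-h$ preserves $e$ and replaces $m_0$ by $e-m_0$. Hence
\begin{equation}\label{eq:first}
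\chi_t(\alpha,h)-\chi_t(\alpha,-h)=\sum_{i=1}^N\beta(x_i,h)+o(1)\,.
\end{equation}

Now let $\alpha_0$ be a non-degenerate toric contact form. Everything proved so far applies to it. The degrees of its generators all have the same parity, so all its bars are infinite. Let $n_j(h)$ be the number of finite bars of $\alpha$ of degree $j$ and class $h$. By (B1) and (B5), $\alpha$ has $n_j(h)+n_{j-1}(h)$ more generators of degree $j$ than $\alpha_0$. Since $n_j(h)$ is bounded, summation by parts gives
\begin{equation}\label{eq:second}
\chi_t(\alpha,h)-\chi_t(\alpha_0,h)=-\frac{(-1)^n}{t}\sum_j(-1)^jn_j(h)\,\psi'(j/t)+O(1/t)\,.
\end{equation}

Only degrees with $|j|$ comparable to $t$ occur on the right. By Lemma~\ref{lem:long}, the long bars contribute equally for $h$ and $-h$. By~\eqref{eq:slope}, the short bars that contribute start before the time $C_2t$, for some constant $C_2$. By Lemma~\ref{lem:short}, their contribution tends to zero along the sequence $t=T_i/C_2$.

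Subtract~\eqref{eq:second} for $-h$ from~\eqref{eq:second} for $h$, and use~\eqref{eq:first} for both forms. In the limit we find that $\sum\beta(x,h)$ is the same for $\alpha$ and $\alpha_0$. This proves Theorem~\ref{thm:res}. \qed

\section{Proof of Theorem~\ref{thm:mult}}

We may assume that there are finitely many simple orbits $x_1,\dots,x_N$.

Suppose first that (a) holds with $k$ even, and let $h$ be the common value of the $c_F$. The right hand side of Theorem~\ref{thm:res} is $r_M(1-2/k)>0$. If $\beta(x,h)\neq0$, then the class of $x$ generates $\Gamma$, and its iterates in the class $h$ are odd, hence good. Thus $e=k$ and $\beta(x,h)\leq1-2/k$. There must be at least $r_M$ such orbits, and they are non-contractible.

If (a) holds with $k$ odd, then $k\geq5$ is divisible by $9$ or by a prime $p\geq5$, and (b) holds for the corresponding prime. It remains to treat (b).

Identify $\Gamma/q\Gamma$ with $\Z_q$ and let $c_i\in\Z_q$ be the class of $x_i$. For a unit $s\in\Z_q^\times$, sum Theorem~\ref{thm:res} over all $h\equiv s\pmod q$. Only the orbits for which $c_i$ is a unit contribute. Put
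\[
b_s(c)=B(sc^{-1}/q)\,,\qquad c\in\Z_q^\times\,.
\]
By the identity $\sum_{l=0}^{e-1}B((u+l)/e)=B(u)$, the orbit $x_i$ contributes $\eps(x_i)b_s(c_i)$ if it is not alternating or if $p=2$. If $p$ is odd and $x_i$ is alternating, its even iterates have to be removed, and it contributes $\eps(x_i)(b_s(c_i)-b_s(2c_i))$. Hence, for $\varphi=b_s$,
\begin{equation}\label{eq:phi}
\sum_{c_i\in\Z_q^\times}\eps(x_i)\big(\varphi(c_i)-\delta_i\varphi(2c_i)\big)=\sum_F\varphi(c_F)\,,
\end{equation}
where the term $\delta_i\varphi(2c_i)$ is $\varphi(2c_i)$ if $p$ is odd and $x_i$ is alternating, and zero otherwise.

The functions $b_s$ span the space of odd functions on $\Z_q^\times$. This is the classical argument from the classification of lens spaces, cf.~\cite[\S7]{AB}. Indeed, for an odd Dirichlet character $\chi$ modulo $q$,
\[
\sum_s\chi(s)\,b_s(c)=2L(0,\chi)\,\chi(c)\,.
\]
Since $q$ is a prime power, $L(0,\chi)$ equals the $L$-value of the associated primitive character, which is non-zero~\cite[Chapter 4]{Wa}. So~\eqref{eq:phi} holds for every odd function $\varphi$.

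Let $\varphi$ be $1$ on the classes $c_F$, $-1$ on their negatives and $0$ elsewhere. This is well defined because $c_F+c_{F'}\not\equiv0$. The right hand side of~\eqref{eq:phi} is $r_M$. A term on the left can have absolute value greater than $1$ only if $\varphi(c_i)=-\varphi(2c_i)\neq0$, which would give $2c_F+c_{F'}\equiv0$ for some $F,F'$. So there are at least $r_M$ terms, and each of them comes from a non-contractible orbit. \qed

\section{Gorenstein examples in dimension $5$}\label{s:dim5}

We now prove Corollary~\ref{cor:dim5}. Given $k\geq4$ and a positive multiple $d$ of $k$, choose $b>d-3$ such that $b'=b+\binom{d-2}{2}$ is coprime to $d-1$. Let $D\subset\R^2$ be the convex polygon with a vertex at the origin and successive edge vectors
\[
(1,0)\,,\ (1,k)\,,\ \dots\,,\ (1,(d-3)k)\,,\ (1,bk)\,,\ (1-d,-b'k)\,.
\]
These $d$ vectors are primitive, so $D$ is a toric diagram. It defines a Gorenstein toric contact $5$-manifold $M_D$ with $r_{M_D}=d$.

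The vertices of $D$ generate $\Z\times k\Z$. Hence $\Gamma=\Z_k$, the class of a lattice point being its second coordinate modulo $k$. The universal cover of $M_D$ is a simply connected Gorenstein toric contact manifold whose diagram has $d$ vertices, so it is $\#_{d-3}S^2\times S^3$ (see~\cite[Section 6]{AM1}).

The class $c_F$ is that of a lattice point at lattice distance one from the edge $F$ of $D$, on its inner side. Every edge vector is congruent to $(1,0)$ modulo $k$, so $c_F=1$ for all $F$. By Theorem~\ref{thm:mult}(a), every non-degenerate contact form on $M_D$ has at least $d$ simple closed orbits, and the toric ones have exactly $d$.

Finally, the area of $D$ tends to infinity with $b$. By~\cite{AM1} this area is the mean Euler characteristic of $M_D$, which is a contact invariant in dimension five. We thus obtain infinitely many distinct contact manifolds. \qed

\end{document}
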